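\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Narrow-band searches of continuous gravitational waves at a vanishing cost per template}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Narrow-band and directed searches for continuous gravitational waves apply a matched filter at $n$ points of a grid in frequency and spin-down, and keep the points where the detection statistic reaches a threshold $L\ge\ln n$. For $N$ data samples, the standard pipeline spends of order $\ln N$ operations per point, and the best pruning methods are estimated to spend of order $L^{-3}$. In this paper we present a pipeline which, in Gaussian noise, spends on average $O(L^{-4}\ln^3L)$ operations per point, plus a total overhead $O(N\ln^2N)$. It reports only candidates of the exhaustive search, and misses each of them with probability at most $L^{-16}$, whatever signals or lines are added to the noise. A second setting misses no candidate, for any data, at $O(L^{-2}\ln L)$ operations per point. We also prove that the exponent 4 is the best possible for screening with a fixed bank of quadratic statistics, and that coherent filters and directly summed semi-coherent statistics cannot go beyond the exponent 3. The gain is asymptotic, and no implementation has been tested.
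\end{abstract}

\noindent{\it Keywords\/}: neutron stars, gravitational waves, matched filtering, computational complexity

\section{Introduction}
A decade after the first observation of a black hole merger, the continuous waves (CW) expected from non-axisymmetric neutron stars remain a major goal of the LIGO, Virgo and KAGRA detectors. These signals are so weak that months of data must be integrated, and the number of distinguishable waveforms grows quickly with the integration time.

\textit{Targeted searches} take the phase of the signal from electromagnetic observations and need a single template. \textit{Narrow-band} and \textit{directed searches} fix only the sky position, and scan a grid of $n$ templates in frequency and spin-down. Mastrogiovanni et al.\ \cite{source} made the 5-vector narrow-band search \cite{astone} about a thousand times faster by obtaining all the frequencies of a given spin-down from one Fast Fourier Transform (FFT). The 5-vector search is still in use \cite{lvk}, and the resampled $\mathcal F$-statistic \cite{jks,patel} has the same scaling. Short convolutions \cite{dergachev} and polynomial folding \cite{kz} can replace the long FFT, but they still visit every template.

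\textit{Hierarchical searches} visit fewer. They discard most of the parameter space with a semi-coherent statistic and follow up the rest \cite{bc,cgk,ps,weave}, with set-ups chosen from mismatch and cost models. More recently, Kumar and Zackay \cite{kz} proposed to prune with coherent filters on growing portions of the data. They estimate that the cost is then that of a coherent search over the time in which the signal-to-noise ratio becomes of order one. At a threshold $L$ on the signal power this time is of order $T_{obs}/L$. For frequency and spin-down the number of templates grows as the cube of the time, so their estimate is $n/L^3$. This is the best scaling we know of at fully coherent sensitivity. For compact binaries, Nitz, Kacanja and Capano \cite{nitz} calibrate screening stages on the probability of dismissing a trigger of the full filter, and we use the same criterion.

In this paper we lower the cost to $n\ln^3L/L^4$, prove a bound on the dismissal probability, and show that the exponent 4 is optimal for quadratic screens. Several ingredients are known. It is standard that $K$ segments cost a factor of order $K^{1/4}$ in amplitude \cite{bc,ps}, which suggests $K\sim L^2$. Lag windows appear in loosely coherent and cross-correlation searches \cite{loose,cross}. Our recursion is of butterfly type \cite{butterfly}, and our sum over segments is a fast Radon transform \cite{taylor,radon}. The new parts are a screen with a guarantee uniform in the content of the data, a complete pipeline with the stated cost, and the lower bound.

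The paper is organized as follows. Section~\ref{sec:signal} fixes the signal model and section~\ref{sec:search} describes the pipeline. In section~\ref{sec:full} we prove its guarantees and the lower bound. In section~\ref{sec:appl} we evaluate the screen for the directed search of \cite{source}, and in section~\ref{sec:concl} we discuss the limits of the results.

\section{The signal}
\label{sec:signal}
We start from data to which the barycentric corrections, the down-sampling and the whitening have been applied. With time in units of $T_{obs}$, they are $N$ complex samples
\[
x_j=h_j+\xi_j,\qquad t_j=j/N,\qquad 0\le j<N .
\]
The $\xi_j$ are independent standard complex Gaussians, $E|\xi_j|^2=1$. The vector $h$ is deterministic and otherwise arbitrary. We take $N$ to be a power of two and write $\e(y)=\exp(2\pi\mathrm{i}y)$.

We measure frequency in bins $1/T_{obs}$ and spin-down in bins $1/T_{obs}^2$, from a corner of the searched region. Once the known part of the phase is removed, the point $\theta=(u,v)$ has phase
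\[
\phi_\theta(t)=ut+vt^2/2 .
\]
The \emph{templates} are the $n=n_fn_{\dot f}$ integer points with $0\le u<n_f$ and $0\le v<n_{\dot f}$. We assume $n_f,n_{\dot f}\le N$, which holds whenever the band contains the frequency range and the drift.

The two matched filters and the detection statistic are
\begin{equation}
X_\alpha(\theta)=\sum_j\bar a^\alpha_j\,x_j\,\e(-\phi_\theta(t_j)),\qquad S(\theta)=|X_1(\theta)|^2+w|X_2(\theta)|^2,
\label{eq:S}
\end{equation}
where $0\le w\le1$ and $a^1,a^2\in\mathbb C^N$ are orthonormal. The 5-vector statistic of \cite{source} is the sum of the squared moduli of two such sums, with the sidereal responses $A_+(t)$ and $A_\times(t)$ as windows. A singular value decomposition of the pair of windows brings it to the form (\ref{eq:S}), up to normalization. The case $w=1$ is the $\mathcal F$-statistic. Gaps are samples with $a_j^\alpha=0$. Our only assumption on the windows is
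\begin{equation}
|a^1_j|^2+|a^2_j|^2\le\kappa/N
\label{eq:kappa}
\end{equation}
for a fixed $\kappa$, which depends on the antenna pattern and the duty cycle. Constants in $O(\cdot)$ depend only on $\kappa$.

A CW signal of power $\Lambda$ is
\begin{equation}
h_j=\sqrt\Lambda\,a_j\,\e(\phi_\theta(t_j)),
\label{eq:h}
\end{equation}
where the polarization determines the unit vector $a$ in the span of $a^1,a^2$. A \emph{candidate} is a template with $S(\theta)\ge L$. In pure noise
\begin{equation}
e^{-L}\le P(S(\theta)\ge L)\le(1+L)e^{-L},
\label{eq:fa}
\end{equation}
so any search expecting at most one false candidate has $L\ge\ln n$.

\section{Narrow-band search}
\label{sec:search}
The pipeline of \cite{source} takes the spin-down values one at a time, corrects the phase of the data, and computes $S$ at all frequencies by FFT. We call this the \emph{exhaustive search}. It takes $O(N\ln N)$ operations per spin-down value. As usual for the FFT, we assume exact arithmetic and count arithmetic operations, comparisons and evaluations of $\e(\cdot)$.

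\subsection{Main features of the new pipeline}
There are three changes: \textit{a)} the phase correction and the down-sampling are applied recursively, on smaller and smaller tiles of the parameter space; \textit{b)} each small tile is screened with a statistic that bounds the coherent one from above; \textit{c)} the coherent statistic is computed only in the tiles that pass.

Let $K$ be a power of two with $K\ge\max(16,5\kappa)$ and $4K^2\le N$. We divide the run into segments $I_k=[k/K,(k+1)/K)$, $0\le k<K$, with centres $c_k$, and put $J_k=[c_k-1/K,c_k+1/K)$. The part of the sum $X_\alpha$ coming from $I_k$ is denoted by $X_{\alpha k}$.

\subsubsection{Recursive correction and down-sampling}
A \emph{tile} is a half-open dyadic square of the $(u,v)$ plane which contains a template and has side $R$ with $K^2/8\le R\le N/32$. The largest tiles are the \emph{roots} and the smallest are the \emph{leaves}. A tile with centre $\theta_0$ carries $2K$ time series $z^{\alpha k}_l$, sampled at the times $l/N_R$ with $N_R=32R$. For the leaves the rate is $N_*=4K^2$. For any real $\theta$ these series define
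\[
\tilde X_{\alpha k}(\theta)=\sum_l z^{\alpha k}_l\,\e(-\phi_{\theta-\theta_0}(l/N_R)),\qquad \tilde X_\alpha=\sum_k\tilde X_{\alpha k}.
\]
For a root we set $z^{\alpha k}_j=\bar a^\alpha_jx_j\e(-\phi_{\theta_0}(t_j))$ if $t_j\in I_k$, and zero otherwise, so that $\tilde X_{\alpha k}=X_{\alpha k}$. Any other tile obtains each series from the corresponding series $z'$ of its parent, of centre $\theta_0'$, by
\begin{equation}
y_l=z'_l\,\e\big(-\phi_{\theta_0-\theta_0'}(l/(2N_R))\big),\qquad
z_l=y_{2l}+\sum_{i=1-q}^{q}\beta_i\,y_{2(l-i)+1}.
\label{eq:step}
\end{equation}
Here $q=\log_2N_R$, and the $\beta_i$ are the Lagrange weights for interpolating at $1/2$ from the nodes $1-q,\dots,q$.

\begin{lemma}\label{lem:tree}
(a) Each series $z^{\alpha k}$ is supported in $J_k$.

(b) The linear map from the data in $I_k$ to the pair $(z^{1k},z^{2k})$ has squared norm at most $\kappa/N_R$.

(c) In a leaf, let $\eta=\theta-\theta_0$ satisfy $|\eta_u|\le2R$ and $|\eta_v|\le R/2$. Then $\tilde X_{\alpha k}(\theta)-X_{\alpha k}(\theta)$ is a linear combination of samples of the ancestors of the leaf. The coefficients do not depend on the data, and their moduli sum to at most $K^{-3}$.
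\end{lemma}

\begin{proof}
(a) One step widens the support by less than $q/N_R$ on each side. The total is less than
\[
\sum_{i\ge0}\frac{\log_2N_*+i}{2^iN_*}=\frac{6+4\log_2K}{4K^2}\le\frac1{2K}.
\]

(b) For a root this is (\ref{eq:kappa}). Bessel's form of the interpolation formula gives the frequency response
\[
\sum_i\beta_ie^{\mathrm{i}(i-1/2)\omega}=\cos\frac\omega2\,\sum_{m=0}^{q-1}\binom{2m}{m}4^{-m}\sin^{2m}\frac\omega2 .
\]
The last sum is a truncation of the series of $1/|\cos(\omega/2)|$, so the response has modulus at most 1. Hence $\|z\|\le\|y_{\rm even}\|+\|y_{\rm odd}\|\le\sqrt2\,\|z'\|$, while the rate is halved.

(c) If the condition on $\theta$ holds in a tile, it holds in its parent, so we may treat one step at a time. Put $g(t)=\e(-\phi_\eta(t))$. By (\ref{eq:step}), passing from the parent to the child replaces the value of $g$ at each odd sample by its interpolant from $2q$ nodes of spacing $1/N_R$.

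For complex $t$ with $|\mathrm{Re}\,t|\le2$ we have $|g(t)|\le\exp(6\pi R|\mathrm{Im}\,t|)$. Cauchy's estimate with radius $s=q/(3\pi R)<1/2$ then gives $|g^{(2q)}|/(2q)!\le(e/s)^{2q}$ on $[-1/2,3/2]$. The product of the distances to the nodes is at most $(q/(2N_R))^{2q}$, by the inequality of the means. The interpolation error is therefore at most
\[
(3\pi e/64)^{2q}\le4^{-q}=N_R^{-2}.
\]
There are $2N_R/K$ odd samples in $J_k$. Summing $2/(KN_R)$ over the steps gives at most $4/(KN_*)=K^{-3}$.
\end{proof}

\subsubsection{A screen that bounds the coherent statistic}
An ordinary sum of segment powers bounds the coherent statistic only at the point where it is evaluated. We need a bound on a whole cell of templates. It is provided by a triangular lag window, through the following inequality of Sobolev type.

\begin{lemma}\label{lem:dom}
For all complex $y_1,\dots,y_B$ and $\gamma_1,\dots,\gamma_B$,
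\[
\Big|\sum_l\gamma_ly_l\Big|^2\le C(\gamma)\sum_{l,l'}\Big(1-\frac{|l-l'|}B\Big)y_l\bar y_{l'},
\]
where $C(\gamma)=\frac12|\gamma_1+\gamma_B|^2+\frac B2\sum_{p=1}^{B-1}|\gamma_{p+1}-\gamma_p|^2$.
\end{lemma}

\begin{proof}
Let $W_p=\sum_{l>p}y_l-\sum_{l\le p}y_l$. Exactly $|l-l'|$ values of $p$ separate $l$ from $l'$, so the double sum equals $\frac12|W_0|^2+\frac1{2B}\sum_{p=0}^{B-1}|W_p|^2$. Summation by parts gives
\[
\sum_l\gamma_ly_l=\frac{\gamma_1+\gamma_B}2\,W_0+\frac12\sum_{p=1}^{B-1}(\gamma_{p+1}-\gamma_p)W_p ,
\]
and the Cauchy--Schwarz inequality concludes.
\end{proof}

In a leaf, each $J_k$ contains $B=8K$ samples. We divide the leaf into $K\times K$ square \emph{cells} of side $K/8$. For the cell centred at $\theta_0+\eta$ we put $\nu_k=\eta_u+\eta_vc_k$ and define the \emph{screen}
\begin{equation}
\begin{split}
Y&=K\sum_{\alpha,k}P_{\alpha k},\\
P_{\alpha k}&=\sum_{l,l'}\Big(1-\frac{|l-l'|}B\Big)z^{\alpha k}_l\bar z^{\alpha k}_{l'}\,\e\Big(-\frac{\nu_k(l-l')}{N_*}\Big).
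\end{split}
\label{eq:Y}
\end{equation}

Let $\theta=\theta_0+\eta'$ be any point of the cell. On $J_k$ the function $\gamma(t)=\e(\nu_kt-\phi_{\eta'}(t))$ has frequency at most
\[
|\eta'_u-\eta_u|+|\eta'_v-\eta_v|\,c_k+|\eta'_v|\,|t-c_k|\le3K/16 .
\]
Consecutive samples of $\gamma$ thus differ by at most $3\pi/(4B)$, and $C(\gamma)\le2+\frac12(3\pi/4)^2<5$. Lemma~\ref{lem:dom}, with $y_l=z_l^{\alpha k}\e(-\nu_kl/N_*)$, gives $|\tilde X_{\alpha k}(\theta)|^2\le5P_{\alpha k}$. Since $|\tilde X_\alpha|^2\le K\sum_k|\tilde X_{\alpha k}|^2$, we obtain
\begin{equation}
\tilde F(\theta):=|\tilde X_1(\theta)|^2+|\tilde X_2(\theta)|^2\le5Y
\label{eq:dom}
\end{equation}
for all data and all $\theta$ in the cell.

The next lemma shows that in noise $Y$ has mean close to $2K$ and fluctuations of order $\sqrt K$.

\begin{lemma}\label{lem:Q}
We have $Y=x^\dagger Qx$ with $0\preceq Q\preceq2\kappa$ and
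\[
|\tr Q-2K|\le10\kappa,\qquad \tr Q^2\le2\kappa\tr Q\le8\kappa K .
\]
\end{lemma}

\begin{proof}
The matrix $(1-|l-l'|/B)$ is positive semidefinite and has norm at most $B$. Different segments use disjoint data, so Lemma~\ref{lem:tree}(b) gives $0\preceq Q\preceq KB\kappa/N_*=2\kappa$.

The trace of $Q$ is the mean of $Y$ in pure noise. With the Fej\'er kernel $\Phi(s)=\sin^2(\pi Bs)/(B\sin^2\pi s)$, which has unit integral,
\[
P_{\alpha k}=\int_{-1/2}^{1/2}\Phi(s)\,\big|\tilde X_{\alpha k}\big(\theta_0+(\nu_k+N_*s,0)\big)\big|^2\,ds .
\]
The exact variance $\sigma_{\alpha k}^2=E|X_{\alpha k}|^2=\sum_{t_j\in I_k}|a_j^\alpha|^2$ does not depend on $\theta$ and is at most $\kappa/K$. By Lemma~\ref{lem:tree}(b), $E|\tilde X_{\alpha k}|^2\le B\kappa/N_*=2\kappa/K\le1$ everywhere, and every sample of every tile has variance at most 1.

For $|s|\le1/32$ we have $|\nu_k+N_*s|\le2R$. There Lemma~\ref{lem:tree}(c) and Minkowski's inequality show that the standard deviations of $\tilde X_{\alpha k}$ and $X_{\alpha k}$ differ by at most $K^{-3}$. The region $|s|>1/32$ has weight at most $16/B=2/K$, because $\Phi(s)\le1/(4Bs^2)$. Therefore
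\[
|EP_{\alpha k}-\sigma_{\alpha k}^2|\le2K^{-3}+4\kappa K^{-2}\le5\kappa K^{-2}.
\]
Since $\sum_{\alpha,k}\sigma_{\alpha k}^2=2$, the bound on the trace follows. The last claim uses $K\ge5\kappa$.
\end{proof}

\subsubsection{Computing all the screens of a leaf}
Summing over the segments for each cell in turn would take $K^3$ operations per leaf. We use instead the autocorrelations $\rho_k(\tau)=\sum_{\alpha,l}z^{\alpha k}_{l+\tau}\bar z^{\alpha k}_l$, which are obtained with $O(K)$ FFTs of length $2B$. In terms of them,
\[
Y=K\sum_{|\tau|<B}\Big(1-\frac{|\tau|}B\Big)\e\Big(-\frac{\eta_u\tau}{N_*}\Big)\sum_k\rho_k(\tau)\,\e\Big(-\frac{\eta_vc_k\tau}{N_*}\Big).
\]
The values of $c_k$, $\eta_u$ and $\eta_v$ are equally spaced. For each $\tau$ the inner sum, at all $\eta_v$, is a chirp-$z$ transform \cite{czt} of length $O(K)$, which costs $O(K\ln K)$. The same is true of the outer sum for each $\eta_v$. All $K^2$ screens of a leaf are thus obtained exactly in $O(K^2\ln K)$ operations, while the leaf spans $K^4/64$ grid points.

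\subsubsection{Selection of the candidates}
Given $K$ and a screening threshold $Y_{th}$, the pipeline runs as follows.
\begin{enumerate}
\item Build the series of all the tiles. If any sample has modulus larger than 1, stop and run the exhaustive search. We call this the \emph{range check}.
\item Compute the screens, and flag every leaf in which some cell has $Y\ge Y_{th}$.
\item In each flagged leaf, add the $K$ series of each channel $\alpha$. Compute $\tilde S=|\tilde X_1|^2+w|\tilde X_2|^2$ at its templates, with one phase correction and FFT per channel and spin-down value. Shortlist the templates with $\tilde S\ge L-1$.
\item Run the exhaustive search on the spin-down values that occur in the shortlist, and report the candidates found.
\end{enumerate}
Inequality (\ref{eq:dom}) holds for real $\theta$. A finer grid, such as the half-bins of \cite{source}, would therefore change only the last two steps.

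\section{Full pipeline guarantees}
\label{sec:full}
We use two settings. In the \emph{fast} setting $\Delta=L/12$, $K$ is the largest power of two not exceeding $\Delta^2/(256\kappa\ln L)$, and $Y_{th}=2K+10\kappa+\Delta$. In the \emph{lossless} setting $K$ is the largest power of two not exceeding $L/20$, and $Y_{th}=(L-1)/5$. If $L$ is below a sufficiently large constant $L_0(\kappa)$, both settings simply run the exhaustive search.

\begin{theorem}\label{thm:main}
Let $\max(2,\ln n)\le L\le N^{1/4}$. The pipeline reports only candidates, with their exact values of $S$.

(i) In the fast setting, for every $h\in\mathbb C^N$ and every template $\theta$,
\[
P\big(\theta\text{ is not reported}\;\big|\;S(\theta)\ge L\big)\le L^{-16}.
\]
In pure noise the expected number of operations is
\[
O\Big(\frac{n\ln^3L}{L^4}+N\ln^2N\Big).
\]

(ii) In the lossless setting every candidate is reported, for every data vector. In pure noise the expected number of operations is $O(nL^{-2}\ln L+N\ln^2N)$.

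(iii) In both settings and for all data, the number of operations is $O(n_{\dot f}N\ln N+N\ln^2N)$.
\end{theorem}

In particular, the probability that the fast setting and the exhaustive search return different lists is at most $L^{-16}$ times the expected number of candidates.

If $L<L_0$, then $n$ is bounded and the theorem is immediate. We therefore assume that $L$ is large. Then $L/40\le K\le L^2/2$ in both settings, and the conditions on $K$ in section~\ref{sec:search} hold. We need the following standard Chernoff bounds (compare \cite{lm}).

\begin{lemma}\label{lem:tail}
Let $G=\sum_i|m_i+\sqrt{\lambda_i}\,\zeta_i|^2$, where the $\zeta_i$ are independent standard complex Gaussians, $0\le\lambda_i\le b$, $\sum\lambda_i=\mu$ and $\sum\lambda_i^2\le\sigma^2$. For $t>0$ and any $m_i$,
\[
P(G\le\mu-t)\le\exp(-t^2/2\sigma^2).
\]
If all the $m_i$ vanish, then with $y=bt/\sigma^2$,
\[
P(G\ge\mu+t)\le\exp\big[-(\sigma/b)^2\big(y-\ln(1+y)\big)\big],
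\]
which is at most $\exp(-t^2/4\sigma^2)$ when $y\le1$.
\end{lemma}

\begin{proof}
For $s>0$,
\[
Ee^{-sG}=\prod_i\frac{\exp[-s|m_i|^2/(1+s\lambda_i)]}{1+s\lambda_i}\le e^{-s\mu+s^2\sigma^2/2}.
\]
Markov's inequality with $s=t/\sigma^2$ gives the first bound. For the second, let $\psi(z)=-z-\ln(1-z)$. Since $\psi(z)/z^2$ increases on $(0,1)$, we have $\ln Ee^{s(G-\mu)}=\sum_i\psi(s\lambda_i)\le(\sigma/b)^2\psi(sb)$. We take $sb=y/(1+y)$. Finally, $y-\ln(1+y)\ge y^2/4$ on $[0,1]$.
\end{proof}

\subsection{Recovery of the candidates}
\label{sec:rec}
Both ways of ending the pipeline evaluate $S$ exactly, so only candidates are reported. If the range check fails, none is missed. If it passes, Lemma~\ref{lem:tree}(c) gives $|\tilde X_\alpha-X_\alpha|\le K^{-2}$ at every template. Hence $|\tilde S^{1/2}-S^{1/2}|\le\sqrt2K^{-2}\le1/(2\sqrt L)$, and
\begin{equation}
S\ge L\ \Rightarrow\ \tilde S\ge L-1\ \Rightarrow\ S\ge L-2 .
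\label{eq:chain}
\end{equation}
A candidate $\theta$ can thus be missed only if $\tilde F(\theta)\ge L-1$ and the screen of its cell is below $Y_{th}$. In the lossless setting this contradicts (\ref{eq:dom}).

In the fast setting, consider the quadratic form
\[
x^\dagger Q'x=Y-\tilde F(\theta)/5 .
\]
By (\ref{eq:dom}), $0\preceq Q'\preceq Q$. The difference $Q-Q'$ has rank at most 2 and norm at most $2\kappa$, so $\tr Q'\ge2K-14\kappa$. For large $L$, a miss implies
\begin{equation}
x^\dagger Q'x<Y_{th}-\frac{L-1}5\le2K-18\kappa-\Delta .
\label{eq:miss}
\end{equation}

We now condition on $X_1(\theta)$ and $X_2(\theta)$, which determine $S(\theta)$. They are the components of $x$ along two orthonormal vectors. Conditionally, $x$ is therefore a fixed vector plus $\Pi\xi$, where $\Pi$ is an orthogonal projector of codimension 2. So $x^\dagger Q'x$ has the form of Lemma~\ref{lem:tail}, with $\lambda_i$ the eigenvalues of $Q'^{1/2}\Pi Q'^{1/2}$. These satisfy
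\[
\sum\lambda_i\ge\tr Q'-4\kappa\ge2K-18\kappa,\qquad\sum\lambda_i^2\le2\kappa\tr Q\le8\kappa K .
\]
The vector $h$ and the conditioning affect only the $m_i$, on which the bound does not depend. The conditional probability of (\ref{eq:miss}) is thus at most $\exp(-\Delta^2/16\kappa K)\le L^{-16}$. This proves the claims of Theorem~\ref{thm:main} on the reported list.

\subsection{Computational cost}
\emph{Steps 1 and 2.} A tile of side $R$ holds at most $4N_R$ samples, and building it costs $O(R\ln R)$. The number of such tiles is at most $(n_f/R+1)(n_{\dot f}/R+1)\le n/R^2+3N/R$. Summing over the dyadic values $R\ge K^2/8$ gives
\begin{equation}
O\big(nK^{-2}\ln K+N\ln^2N\big).
\label{eq:cost}
\end{equation}
The screens of a leaf cost $O(K^2\ln K)$, the same order as building it, so (\ref{eq:cost}) covers step 2 as well.

\emph{Range check.} In noise, a sample exceeds 1 in modulus with probability at most $e^{-N_R/\kappa}$, by Lemma~\ref{lem:tree}(b). There are at most $n$ tiles of each size, and $N_R\ge L^2/400$. For large $L$ the check therefore fails with probability at most
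\[
n\sum_R4N_Re^{-N_R/\kappa}\le ne^{-2L}\le1/n .
\]
The expected cost of the resulting exhaustive search is $O(N\ln N)$.

\emph{Step 3.} Let $p$ be the probability that a given cell has $Y\ge Y_{th}$ in noise. We apply Lemmas~\ref{lem:Q} and~\ref{lem:tail} with $b=2\kappa$ and $\sigma^2=8\kappa K$. In the fast setting we take $t=\Delta$, for which $y=\Delta/4K\le1$, and find
\[
p\le\exp(-\Delta^2/32\kappa K)\le L^{-8}\le K^{-4}.
\]
In the lossless setting $Y_{th}\ge\tr Q+K$, and $t=K$ gives $p\le e^{-K/32\kappa}\le K^{-4}$. A leaf is thus flagged with probability at most $K^{-2}$. It then costs $O(K^2\ln K)$ for each of at most $K^2/8$ spin-down values. The expected cost per leaf is $O(K^2\ln K)$, which is again covered by (\ref{eq:cost}).

\emph{Step 4.} By (\ref{eq:chain}) and (\ref{eq:fa}), the expected length of the shortlist is at most $nLe^{2-L}=O(1+\ln n)$, where we used $L\ge\ln n$. Since $n\le N^2$, the expected cost is $O(N\ln^2N)$.

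Substituting $K\asymp L^2/\ln L$ or $K\asymp L$ in (\ref{eq:cost}) gives the costs in (i) and (ii). For arbitrary data, each spin-down value meets at most $8N/K^2$ leaves, so it costs $O(N\ln N)$ in steps 3 and 4 together. This gives (iii) and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{The limit of quadratic screens}
A \emph{quadratic test} accepts the data when $x^\dagger Qx$ exceeds a threshold, where $Q$ is now any nonzero Hermitian matrix. Coherent powers, StackSlide sums and cross-correlation statistics are all of this form. Fix $\Lambda$, a polarization $a$ and $\delta>0$. We say that the test \emph{sees} a template $\theta$ if the signal (\ref{eq:h}) raises the probability of acceptance by at least $\delta$ above its value in pure noise.

\begin{theorem}\label{thm:lower}
Let $M=\kappa\Lambda/\delta$. There is an absolute constant $c$ such that a quadratic test of rank $r$ sees at most $c\min(M^4,\sqrt r\,M^3)$ templates. Consequently, a bank of tests which together see every template has at least $n/(cM^4)$ members, and their ranks satisfy $\sum\sqrt r\ge n/(cM^3)$.
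\end{theorem}

The bound involving $r$ is a discrete relative of the Strichartz inequality for orthonormal functions \cite{flls}. We give a direct proof of both bounds.

\begin{proof}
We write $\|\cdot\|_2$ for the Frobenius norm.

\emph{Effect of the signal.} Let $\lambda_i$ be the eigenvalues of $Q$ and $m_i$ the components of $h$ in its eigenbasis. A noncentral variable $|\zeta+m|^2$ is distributed as a sum of $1+J$ unit exponentials, where $J$ is Poisson with mean $|m|^2$. Thus $x^\dagger Qx$ is distributed as $G_0+Z$, where $G_0$ has the pure-noise distribution, $Z$ is independent of $G_0$, and
\[
E|Z|\le\sum_i|\lambda_i||m_i|^2=h^\dagger|Q|h .
\]
The density of $G_0$ is a convolution of log-concave densities, hence log-concave, and its standard deviation is $\|Q\|_2$. A log-concave density on the line is bounded by the reciprocal of its standard deviation \cite[Lemma 5.5]{lv}. The signal therefore raises the probability of acceptance by at most $h^\dagger|Q|h/\|Q\|_2$.

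Let $g_\theta$ be the unit vector with entries $N^{-1/2}\e(\phi_\theta(t_j))$, and let $D=\mathrm{diag}(\sqrt Na_j)$. Then $h=\sqrt\Lambda Dg_\theta$ and $\|D\|^2\le\kappa$. The matrix $H=D^\dagger|Q|D/(\kappa\|Q\|_2)$ has rank at most $r$ and $\|H\|_2\le1$. Every template that is seen satisfies $g_\theta^\dagger Hg_\theta\ge1/M$, so we may assume $M\ge1$.

Suppose that $m\ge1$ templates are seen. Their Gram matrix $\Gamma_{\theta\theta'}=g_\theta^\dagger g_{\theta'}$ has the same nonzero eigenvalues as $\sum g_\theta g_\theta^\dagger$. Define the norm $\|A\|_{(r)}=\max\|AP\|_2$, the maximum being over orthogonal projectors $P$ of rank at most $r$. It depends only on the singular values of $A$. The Cauchy--Schwarz inequality gives
\begin{equation}
\frac mM\le\tr\Big(H\sum g_\theta g_\theta^\dagger\Big)\le\|\Gamma\|_{(r)}\le\|\Gamma\|_2 .
\label{eq:gram}
\end{equation}

\emph{Overlap of two templates.} For $\theta\ne\theta'$, let $d\ge1$ be the larger of $|v-v'|$ and the distance from $u-u'$ to $N\mathbb Z$. We use two classical bounds on $\sum_{j=0}^{N-1}\e(f(j))$ \cite[Theorems 2.1 and 2.2]{gk}. It is $O(1/\epsilon)$ if $f'$ is monotone and stays at distance at least $\epsilon$ from the integers. It is $O(N\epsilon^{1/2}+\epsilon^{-1/2})$ if $|f''|=\epsilon$.

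Here $f(j)=\phi_{\theta'-\theta}(j/N)$. If $|v-v'|<d/2$, the first bound applies with $\epsilon=d/(2N)$. Otherwise the second applies with $\epsilon=|v-v'|/N^2\le1/N$. In both cases
\begin{equation}
|\Gamma_{\theta\theta'}|^2\le c_1/d
\label{eq:overlap}
\end{equation}
for an absolute constant $c_1\ge1$.

\emph{First bound.} At most $8d$ templates lie at distance $d$ from a given one. Splitting at $d=\sqrt m$, each row of $\Gamma$ has squared norm at most $1+8c_1\sqrt m+c_1\sqrt m\le10c_1\sqrt m$. Then (\ref{eq:gram}) gives $m^2/M^2\le10c_1m^{3/2}$, that is, $m\le100c_1^2M^4$.

\emph{Second bound.} Let $V=4c_1M^2$. Write $\Gamma=\Gamma'+\Gamma''$, where $\Gamma'$ keeps the entries with $|v-v'|\le V$. Templates with the same $v$ are orthonormal, so each block of $\Gamma$ with fixed $(v,v')$ has operator norm at most 1. The matrix $\Gamma'$ consists of at most $3V$ block diagonals, so $\|\Gamma'\|_{(r)}\le3V\sqrt r$. By (\ref{eq:overlap}), $\|\Gamma''\|_2\le m\sqrt{c_1/V}=m/(2M)$. Then (\ref{eq:gram}) gives $m\le24c_1\sqrt r\,M^3$.
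\end{proof}

To compare methods, take $\delta$ fixed and $\Lambda=2L$, a signal well above the coherent threshold. Any bank that sees every template then has $\Omega(n/L^4)$ members. Our screens form such a bank. Indeed, by Lemma~\ref{lem:tree}(b) this signal adds $o(1)$ to each sample, so the range check passes with probability tending to one and section~\ref{sec:rec} applies with $w=1$. Apart from the overhead, the cost in Theorem~\ref{thm:main}(i) is thus within a factor $O(\ln^3L)$ of the best possible for a quadratic screen.

A coherent filter on any portion of the data has rank at most 2. A pruning stage that sees every template therefore needs $\Omega(n/L^3)$ filters, in agreement with the estimate of \cite{kz}. A StackSlide statistic over $K$ segments has rank at most $2K$, and summing it directly takes of order $K$ operations. Such a first stage also costs $\Omega(n/L^3)$, however its segments and grids are chosen.

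The new pipeline is asymptotically faster than both whenever the overhead is negligible, for instance when $n\ge N^{1+\epsilon}$ for a fixed $\epsilon>0$ and $L=O(\ln n)$. Table~\ref{tab} summarizes the comparison.

\begin{table}[h]
\centering
\caption{Operations per template in noise, for $n_f$ of order $N$ and without the overhead $O(N\ln^2N)$. The lower bounds refer to a stage that sees every template.}
\label{tab}
\begin{tabular}{ll}
\hline
Method & Operations per template\\
\hline
One FFT per spin-down \cite{source,patel} & $\Theta(\ln N)$\\
Convolutions or folding \cite{dergachev,kz} & $\Omega(1)$\\
Directly summed StackSlide screen \cite{bc,cgk} & $\Omega(L^{-3})$\\
Coherent pruning \cite{kz} & $\Omega(L^{-3})$\\
Any bank of quadratic tests & $\Omega(L^{-4})$\\
This paper, lossless setting & $O(L^{-2}\ln L)$\\
This paper, fast setting & $O(L^{-4}\ln^3L)$\\
\hline
\end{tabular}
\end{table}

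\section{Application to a directed search}
\label{sec:appl}
The directed search of \cite{source} for the compact object in G353.6-0.7 used $T_{obs}\simeq8.14\cdot10^6$~s and $n\simeq4.8\cdot10^{11}$. For $w=1$, an overall false-alarm probability of 1\% corresponds to $L\simeq35.1$. This is far below the value $L_0$ required by our proof, so Theorem~\ref{thm:main} does not certify a speed-up for this search. Lemmas~\ref{lem:dom} and~\ref{lem:tail}, however, hold at any size, and we use them here to estimate the performance of the screen alone.

We take $K=8$ segments of about 12 days and apply the screen to them without further down-sampling. The estimate is idealized: we ignore gaps, treat the two channels as independent series of constant weight, and pass to the continuum limit.

The data are corrected for a spin-down at most 16 bins away from the template. Each cell spans 2 bins in mid-run frequency and 8 bins in spin-down. With segment $k$ rescaled to $0\le s\le1$, the residual phase has derivative $\omega_k+\chi(s-1/2)$, where
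\[
\omega_k=\frac\pi4\big[\delta u+\delta v\,(c_k-1/2)\big],\qquad|\delta u|\le1,\quad|\delta v|\le4,\quad|\chi|\le\frac\pi2 .
\]
The constant of Lemma~\ref{lem:dom} is then
\[
C_k=1+\cos\omega_k+\frac{\omega_k^2}2+\frac{\chi^2}{24}\le2+\frac{\omega_k^4+\chi^2}{24}.
\]
By convexity, the mean of $\omega_k^4$ over the segments is largest at a corner of the cell, where it is below $11.92\,(\pi/4)^4$. The mean of the $C_k$ is therefore below $2.3$, and the Cauchy--Schwarz inequality gives $S\le2.3\,Y$.

The kernel $1-|s-s'|$ has trace 1 and squared Frobenius norm $1/2$. In Lemma~\ref{lem:tail} we can thus take $\mu=16$, $\sigma^2=8$ and $b=1/\sqrt2$. Conditioning on the two filters lowers $\mu$ by at most $2b$, to no less than $14.58$. With $Y_{th}=22.9$, the argument of section~\ref{sec:rec} applies with $t=14.58+35.1/2.3-22.9>6.94$, and a candidate is dismissed with probability below $0.05$. The upper-tail bound with $t=6.9$ shows that a cell passes in noise with probability below $0.12$.

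In this idealization, one statistic for every 16 templates discards on average more than 88\% of the parameter space. It keeps each candidate, even one exactly at threshold, with probability above 95\%.

\section{Conclusions}
\label{sec:concl}
A fully coherent search in frequency and spin-down does not have to visit every template in order to return its candidates. We have presented a pipeline whose cost per template falls as $L^{-4}\ln^3L$, compared with $\ln N$ for the FFT pipeline and $L^{-3}$ for coherent pruning. Its dismissal probability is bounded uniformly in the signals and lines present, and a slower setting dismisses nothing.

The results have several limits. The gain is asymptotic, the constants were chosen to keep the proofs short, and the running time at present thresholds has not been measured. The expected cost refers to Gaussian noise of known level, and strong disturbances can raise it to that of the exhaustive search. The lower bound covers fixed banks of quadratic tests in which each template is seen by at least one test, not every conceivable algorithm. Finally, a range of second spin-down values can be covered by repeating the pipeline for each value, but the exponent of pruning grows with the number of parameters \cite{kz}, and we claim no improvement over it in that case.

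Within frequency and spin-down, a higher power of the threshold would require a method that does not begin by thresholding such a bank.

\end{document}
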